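\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\spinc}{spin$^c$}
\newcommand{\ev}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Embedding Orientable Five-Manifolds in Eight-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed orientable $5$-manifolds embed smoothly in $\R^8$, with no restriction on the fundamental group. The answer is a congruence between characteristic numbers of a \spinc\ coboundary. For example, the lens space of order $m$ with weights $a_1,a_2,a_3$ embeds if and only if $m$ is odd and $a_1^2+a_2^2+a_3^2$ is a square modulo $m$.
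\end{abstract}

\maketitle

\tableofcontents

\parskip=4pt
\parindent=0cm

\section{Introduction}\label{S:intro}

Let $M$ be a closed, connected, oriented, smooth $5$-manifold. It embeds smoothly in $\R^9$ \cite{HH}. We decide when it embeds smoothly in $\R^8$.

A \emph{coboundary} of $M$ is a compact connected oriented $6$-manifold $Z$ with $\partial Z=M$, such that $Z$ admits a \spinc\ structure and $H^2(Z)\to H^2(M)$ is onto. There is one if and only if $M$ is \spinc. A \spinc\ structure on $Z$ has characteristic classes $c\in H^2(Z)$ and $q\in H^4(Z)$, with $2q=p_1(Z)-c^2$. Write $\bar\rho\in H^2(Z)$ for the image of $\rho\in H^2(Z,M)$. A \emph{relation} is a quadruple $R=(n,s,y,\rho)$, where $n\geq1$ and $s$ are integers, $y\in H^2(Z)$, $\rho\in H^2(Z,M)$, and
$$\bar\rho=ny-sc.$$
To a relation we attach the integer
$$F(R)=\ev{\rho\,(sq+nyc)},$$
the brackets denoting evaluation on the fundamental class. Put $\hat n=n$ for odd $n$ and $\hat n=2n$ for even $n$.

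Remark: This is the case $d=5$ of the problem of embedding orientable $d$-manifolds in $\R^{2d-2}$. For $d\geq7$ Haefliger's theorem \cite{H} turns that problem into homotopy theory, and it was studied in this way by Thomas \cite{Th}. The case $d=4$ is due to Cappell and Shaneson \cite{CS}. The case $d=5$ lies outside Haefliger's range. Simply connected $5$-manifolds can be treated through Barden's classification \cite{B}, but we know of no earlier criterion for general fundamental groups. The closest analogue of our theorem is that of Bo\'echat and Haefliger \cite{BH} on $4$-manifolds in $\R^7$. We construct embeddings by surgery on a candidate for the complement, a method used in that setting by Fang \cite{F} and, in the framework of Kreck \cite{K}, by Crowley and Skopenkov \cite{CrS}. The number $24$ below has the same origin as in the invariants of Kreck and Stolz \cite{KS}.

\begin{thm}\label{T:main}
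If $M$ embeds smoothly in $\R^8$, then $M$ is \spinc. Suppose that $M$ is \spinc, and let $Z$ be any coboundary. Then $M$ embeds smoothly in $\R^8$ if and only if there are a \spinc\ structure on $Z$, an integer $a$, and a homomorphism $\mu:H^2(M)\to\Z/2$ such that every relation $R=(n,s,y,\rho)$ satisfies
\begin{equation}\label{main}
F(R)+24as^2\equiv ns\,\mu(y|_M)\pmod{\hat n}.
\end{equation}
\end{thm}

The relations with $s=0$ give the following necessary condition, in which $\beta$ is the Bockstein to integral cohomology:
\begin{equation}\label{cubic}
\ev{x(\beta x)^2}\equiv0\pmod 2\quad\text{for all even $n$ and all }x\in H^1(M;\Z/n).
\end{equation}
The effect of the other relations depends on the second Betti number.

\begin{cor}\label{C:positive}
Suppose that $M$ is \spinc\ and $b_2(M)>0$.
\begin{enumerate}
\item[(a)] If $M$ is spin, or if $H_1(M)$ has no $2$-torsion, then $M$ embeds in $\R^8$.
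\item[(b)] If $w_2(M)$ is not the reduction of a torsion class in $H^2(M)$, then $M$ embeds in $\R^8$ if and only if \eqref{cubic} holds.
\item[(c)] If $M$ is not spin, then it embeds in $\R^8$ if and only if some \spinc\ structure on $Z$ has $F(R)\equiv0\pmod{2n}$ for all relations with $n$ even and $n\mid4s$. This property of a \spinc\ structure depends only on its class modulo $2H^2(Z)$.
\end{enumerate}
\end{cor}

If $b_2(M)=0$, then for each $y\in H^2(Z)$ we have $ty=\bar\rho$ for some $\rho$ and some $t\geq1$. If in addition $p_1(M)$ is torsion, the rational number $\ev{yq}=\ev{\rho q}/t$ depends only on $y$ and the \spinc\ structure.

\begin{cor}\label{C:zero}
Suppose that $M$ is \spinc\ and $b_2(M)=0$. Then $M$ embeds in $\R^8$ if and only if $p_1(M)$ is torsion and there are a \spinc\ structure on $Z$ and a homomorphism $\mu:H^2(M)\to\Z/2$ such that $\ev{cq}\in24\Z$ and every relation satisfies
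$$s\ev{yq}+\ev{\rho yc}\equiv s\,\mu(y|_M)\pmod{\gcd(2,n)\Z}.$$
\end{cor}

\begin{cor}\label{C:lens}
The lens space $L^5(m;a_1,a_2,a_3)$, the quotient of $S^5$ by the free action of $\Z/m$ with weights $a_i$, embeds smoothly in $\R^8$ if and only if $m$ is odd and $a_1^2+a_2^2+a_3^2$ is congruent to a square modulo $m$.
\end{cor}

Thus for a prime $p>3$ the space $L^5(p;1,1,1)$ embeds in $\R^8$ exactly when $p\equiv\pm1\pmod{12}$. Also $L^5(5;1,2,2)$ embeds, while the homotopy equivalent space $L^5(5;1,1,1)$ does not.

\subsection{Conventions}\label{S:conventions}

Manifolds and embeddings are smooth. Coefficients are integral unless shown, and a class is \emph{even} if it is twice an integral class. We usually omit pullbacks from the notation.

For a spin vector bundle, $\lambda$ is the degree four class with $2\lambda=p_1$ that generates $H^4(B\mathrm{Spin})$. It is additive and reduces to $w_4$. On a closed spin $8$-manifold it is characteristic: $\ev{x^2}\equiv\ev{x\lambda}\pmod2$ for $x\in H^4$. A \spinc\ structure on $Z$ with determinant line bundle $L$ is a spin structure on $TZ\oplus L$, and
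$$c=c_1(L),\qquad q=\lambda(TZ\oplus L)-c^2.$$
Changing the structure by $\eta\in H^2(Z)$ replaces $c$ by $c+2\eta$ and $q$ by $q-2c\eta-2\eta^2$.

The operation $\mathfrak P:H^4(-;\Z/n)\to H^8(-;\Z/\hat n)$ is the cup square for odd $n$ and the Pontryagin square for even $n$. It takes the reduction of an integral class to the reduction of its square.

\section{Outline of the proof of Theorem \ref{T:main}}\label{S:outline}

We begin with a candidate for the tubular neighborhood. Let $V$ be a Hermitian vector bundle of rank two on $M$, and let $\nu=\mathfrak{su}(V)$ be the associated real bundle of rank three. Let $N$ be the disk bundle of $\nu$. Its boundary $E$ is the projective bundle of $V$. Let $u:E\to\CP^\infty$ classify the tautological line bundle, and write $u$ also for its Chern class. For any coefficient ring, $H^*(E)$ is free over $H^*(M)$ on $1$ and $u$, and
$$u^2=c_1(V)u-c_2(V).$$

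A \emph{filling} of $V$ is a closed spin $8$-manifold $X=N\cup_EW$ together with an extension of the map $u$ over $W$. Put $P=N\cup_u\CP^\infty$. A filling has an evident map $f:X\to P$. We call the filling \emph{null} if
\begin{equation}\label{null}
\ev{\lambda(X)f^*\theta}=0\in\Z/n\quad\text{and}\quad\ev{\mathfrak Pf^*\theta}=0\in\Z/\hat n
\end{equation}
for all $n\geq1$ and all $\theta\in H^4(P;\Z/n)$. These numbers depend only on the spin bordism class of $f$.

Theorem \ref{T:main} is the combination of the following two statements.

\begin{thm}\label{T:surgery}
$M$ embeds in $\R^8$ if and only if some $V$ has a null filling.
\end{thm}

\begin{thm}\label{T:numbers}
Some $V$ has a null filling if and only if $M$ has a coboundary on which \eqref{main} can be satisfied. In that case it can be satisfied on every coboundary.
\end{thm}

Here are the ideas, which are carried out in Sections \ref{S:surgery} and \ref{S:numbers}.

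An embedding makes $S^8$ into a filling, and this filling is null because $S^8$ has no cohomology in degree four. In the other direction, surgery on $W$ makes any filling $3$-connected. The classes in the kernel of $H_4(X)\to H_4(P)$ are then represented by spheres that miss $M$. The equations \eqref{null} allow us, after stabilizing $X$, to find among such classes a Lagrangian on which $\lambda$ vanishes. Surgery on it yields a homotopy sphere that still contains $M$.

To compute the numbers in \eqref{null}, we extend $V$ over a coboundary $Z$ and take for $W$ the projective bundle of the extension. The classes $f^*\theta$ are then described by relations. There is a $\Z/2$ obstruction to extending $V$ over the last cell of $Z$, which we get around with an explicit cap. Any other filling with the same spin structure on $N$ differs from this one, up to bordism, by a closed spin manifold mapping to $\CP^\infty$. This accounts for the integer $a$.

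The corollaries are deduced in Section \ref{S:cases}.

\section{Lagrangians and surgery}\label{S:surgery}

We prove Theorem \ref{T:surgery}. Suppose first that $M\subset S^8$, with normal bundle $\nu$ and tubular neighborhood $N$. Let $C$ be the closure of $S^8-N$. By Alexander duality there is a class in $H^2(C)$ that restricts to a generator on each normal $2$-sphere. The Gysin sequence shows that the Euler class $e(\nu)=W_3(\nu)$ vanishes. So the structure group of $\nu$ lifts to $\mathrm{Spin}^c(3)=U(2)$, that is, $\nu\cong\mathfrak{su}(V)$ for some $V$. Tensoring $V$ with a line bundle changes $u$ by an arbitrary class from $H^2(M)$. We may therefore assume that $u$ extends over $C$, and then $S^8$ is a null filling.

The converse rests on a lemma about lattices. Let $\mathsf H$ denote the hyperbolic plane.

\begin{lem}\label{L:lattice}
Let $\Lambda$ be a unimodular symmetric lattice with a characteristic element $\lambda$, and let $\phi:\Lambda\to G$ be a surjective homomorphism. Suppose that
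$$v\cdot\lambda\equiv0\pmod n,\qquad v\cdot v\equiv0\pmod{\hat n}$$
whenever $n\geq1$ and the homomorphism $x\mapsto v\cdot x\in\Z/n$ factors through $\phi$. Put
$$\Lambda^+=\Lambda\oplus(-\Lambda)\oplus(1)\oplus(-1)\oplus\mathsf H^{2r},\qquad\lambda^+=(\lambda,\lambda,1,1,0).$$
Then for some $r$ there is a totally isotropic direct summand $U\subset\Lambda^+$ of half rank, orthogonal to $\lambda^+$, whose projection to $\Lambda$ lies in $\ker\phi$.
\end{lem}

\begin{proof}
Write $G=\bigoplus_{i=1}^r\Z/n_i$ with $n_i\geq0$. Choose $v_i\in\Lambda$ so that the $i$th component of $\phi(x)$ is $v_i\cdot x$ modulo $n_i$. Apply the hypothesis to $v_i$ with $n=n_i$, and to $v_i$, $v_j$, $v_i+v_j$ with $n=\gcd(n_i,n_j)$. When the modulus is zero, use all $n$ instead. We get
\begin{equation}\label{ideals}
v_i\cdot\lambda^+\in n_i\Z,\qquad v_i\cdot v_j\in n_i\Z+n_j\Z,\qquad v_i\cdot v_i\in2n_i\Z+n_i^2\Z.
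\end{equation}
We will change each $v_i$ three times by elements of $n_i\Lambda^+$. Such changes preserve \eqref{ideals}. Let $e_i,f_i$ and $e_i',f_i'$, for $1\leq i\leq r$, be standard bases of the hyperbolic planes.

First subtract $(v_i\cdot\lambda^+)z$ from $v_i$, where $z$ is the generator of $(1)$ with $z\cdot\lambda^+=1$. Now $v_i\cdot\lambda^+=0$. Since $\lambda^+$ is characteristic, $v_i\cdot v_i$ is even. With \eqref{ideals} this gives $v_i\cdot v_i\in2n_i\Z$. So there are integers $a_{ij}$ with
$$n_ia_{ij}+n_ja_{ji}=-v_i\cdot v_j$$
for all $i$ and $j$, including $i=j$.

Next add $n_ie_i$ to $v_i$, which changes none of these products. The vectors $\lambda^+,v_1,\dots,v_r$ are now independent modulo every prime $p$. Indeed, in a linear dependence the coefficient of $\lambda^+$ is zero because of the summand $(-1)$. The coordinate $e_i$ shows that $v_i$ occurs only if $p\mid n_i$. Such $v_i$ have not changed modulo $p$, and they are independent because $\phi$ is onto.

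By unimodularity there are $w_j$, orthogonal to $\lambda^+$ and to all $e_i',f_i'$, with $w_j\cdot v_i=\delta_{ij}$. Each $w_j\cdot w_j$ is even. Replace $w_j$ by
$$w_j+e_j'-\tfrac12(w_j\cdot w_j)f_j'-\sum_{l<j}(w_j\cdot w_l)f_l'.$$
Then all products $w_j\cdot w_l$ are zero, and the products with $\lambda^+$ and the $v_i$ are as before. Finally add $n_i\sum_ja_{ij}w_j$ to $v_i$.

Now $\lambda^+,v_1,\dots,v_r$ span a totally isotropic subspace of the hyperbolic space $\Lambda^+\otimes\Q$. By Witt's theorem it lies in one of half dimension. Let $U$ be the intersection of the latter with $\Lambda^+$. An element of $U$ is orthogonal to $\lambda^+$ and to the final $v_i$. Its product with the original $v_i$ is therefore divisible by $n_i$, as required.
\end{proof}

Let $X=N\cup_EW$ be a null filling. By surgery below the middle dimension in the interior of $W$, compatible with the spin structure and with $u$ (see \cite{K}), we may assume that $u:W\to\CP^\infty$ is $4$-connected. The bordism class of $f$ is unchanged, so the filling is still null.

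We now have $\pi_1W=0$, $H_2(W)=\Z$ and $H_3(W)=0$. As $M$ has codimension three, $X$ is simply connected. We have $H_i(X,W)\cong H_{i-3}(M)$, and the boundary map $H_3(X,W)\to H_2(W)$ is an isomorphism because $u$ has degree $\pm1$ on a fiber of $E$. Hence $X$ is $3$-connected.

Let $T$ be the mapping cylinder of $u:W\to\CP^\infty$, and identify $P$ up to homotopy with $X\cup_WT$. Excision and the relative Hurewicz theorem give
$$H_4(P,X)=0,\qquad H_5(P,X)\cong H_5(T,W)\cong\pi_5(T,W).$$
Thus $f_*:H_4(X)\to H_4(P)$ is onto, and every element of its kernel comes from $\pi_4(W)$.

Take $\Lambda=H_4(X)$ and $\phi=f_*$, with $\lambda$ dual to $\lambda(X)$. If $x\mapsto v\cdot x\in\Z/n$ factors through $\phi$, then the dual of $v$ reduces to a class $f^*\theta$. So \eqref{null} gives the hypothesis of Lemma \ref{L:lattice}. The pair $(\Lambda^+,\lambda^+)$ is realized by
$$X^+=X\#(-X)\#\HP^2\#(-\HP^2)\#\,2r(S^4\times S^4),$$
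where the sums are formed away from $N$. The manifold $X^+-N$ is simply connected, and each element of $U$ is represented by a map of $S^4$ into it. By the Whitney trick a basis of $U$ is represented by disjoint embedded spheres in $X^+-N$. Their normal bundles have vanishing Euler class and vanishing $\lambda$, so they are trivial.

Surgery on these spheres produces a homotopy $8$-sphere \cite[Lemma 7.1]{KM} that contains $N$. Remove an open disk disjoint from $N$. By the $h$-cobordism theorem \cite{S} what remains is diffeomorphic to $D^8$. Hence $M$ embeds in $\R^8$, and Theorem \ref{T:surgery} is proved.

\section{Coboundaries and characteristic numbers}\label{S:numbers}

We prove Theorem \ref{T:numbers}, starting with some facts about coboundaries.

The \spinc\ bordism groups in degrees $0,\dots,5$ are $\Z,0,\Z,0,\Z^2,0$ \cite{St}. The space $B=(\CP^\infty)^r\times K(\Z,4)$ has no homology in odd degrees up to five. Hence $\Omega_5^{\mathrm{spin}^c}(B)=0$. Map $M$ to $B$ using generators of $H^2(M)$ and a class in $H^4(M)$. We see that any \spinc\ structure on $M$, together with any class in $H^4(M)$, extends over some coboundary. By surgery on circles the coboundary can be taken simply connected.

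On a compact \spinc\ $6$-manifold,
\begin{equation}\label{even}
q+c^2\text{ is even},
\end{equation}
because it reduces to $w_4+w_2^2$, the fourth Wu class, which vanishes in this dimension. On a closed one, the index of the Dirac operator is $\ev{c^3-cp_1}/48$, and so
\begin{equation}\label{index}
\ev{cq}\in24\Z.
\end{equation}

\begin{lem}\label{L:independent}
Suppose that \eqref{main} holds on a coboundary $Z'$. Then it holds on any other coboundary $Z$, with the same $\mu$ and the same \spinc\ structure on $M$.
\end{lem}

\begin{proof}
The structure on $M$ extends over $Z$, since $Z$ is \spinc\ and $H^2(Z)\to H^2(M)$ is onto. We obtain a closed \spinc\ manifold $D=Z\cup_M(-Z')$. Let $R=(n,s,y,\rho)$ be a relation on $Z$. Extend $y$ over $D$, which is possible because $y|_M$ extends over $Z'$, and extend $\rho$ by zero. The class $ny-sc-\rho$ vanishes on $Z$, so it is the extension by zero of some $\rho'\in H^2(Z',M)$. Then $R'=(n,s,y|_{Z'},\rho')$ is a relation on $Z'$. Evaluating on $D$, we find
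$$F(R)-F(R')=\ev{(ny-sc)(sq+nyc)}=ns\ev{y(q-c^2)}+n^2\ev{y^2c}-s^2\ev{cq}.$$
The first two terms vanish modulo $\hat n$, by \eqref{even}. By \eqref{index} the third is absorbed by a change in $a$ that does not depend on $R$.
\end{proof}

We next construct a model filling. Let $Z$ be a coboundary with a \spinc\ structure, let $k\in H^4(Z)$, and let $Z^\circ$ be $Z$ with an open ball removed from its interior. Suppose that $V$ is a rank two bundle over $Z^\circ$ with $\det V=L$ and $c_2(V)=k$. The virtual bundle $\nu-\det V$ has a canonical spin structure. Its class $\lambda$ is $-2c_2$, because $p_1(\nu)=c_1^2-4c_2$ in the torsion-free group $H^4(BU(2))$. So $TZ\oplus\nu$ is spin, and its class $\lambda$ is the restriction of
$$\ell=q+c^2-2k\in H^4(Z).$$

If $V$ extends over the ball, let $W_Z$ be the projective bundle of the extension. Otherwise $V|_{S^5}$ is the nonzero element of $\pi_5BU(2)=\Z/2$. This is the bundle associated with $SU(3)\to S^5$, whose fiber at $v\in S^5\subset\mathbb C^3$ is $v^\perp$. Its projective bundle $E'$ consists of pairs of a unit vector and a line orthogonal to it. So $E'$ bounds the disk bundle $W'$ of $\gamma^\perp$, where $\gamma$ is the tautological line bundle on $\CP^2$. The class $u$ extends over $W'$ as $c_1(\gamma)$. The manifold $W'$ is spin with $p_1=3u^2-u^2$, so $\lambda(W')=u^2$. In this second case let $W_Z$ be the projective bundle over $Z^\circ$ with $W'$ attached along $E'$.

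In both cases $X_Z=N\cup_EW_Z$ is a filling of $V|_M$. In the second case the spin structure extends over $W'$ because $E'$ is simply connected. There is a projection $(X_Z,N)\to(Z,M)$, under which $W'$ goes into the ball. We orient $X_Z$ so that $\ev{\xi u}=\ev{\xi}$ for $\xi\in H^6(Z,M)$.

In the first case put $\omega=0$. In the second, $H^3(E')=H^4(E')=0$, so $u^2$ lifts uniquely to $H^4(W',E')$, and we let $\omega\in H^4(X_Z)$ be the extension of this lift by zero. The classes $u^2-cu+k$ and $\lambda(X_Z)-\ell$ vanish away from $W'$ and equal $u^2$ on $W'$. Hence
$$u^2=cu-k+\omega\ \text{ on }W_Z,\qquad\lambda(X_Z)=\ell+\omega.$$
Put $\epsilon=\ev{\omega^2}$.

\begin{lem}\label{L:model}
For each relation $R=(n,s,y,\rho)$ there is a class $\theta\in H^4(P;\Z/n)$ that restricts to $-su^2$ on $\CP^\infty$ and satisfies, on $X_Z$,
$$\ev{\lambda f^*\theta}=\ev{\rho\ell}-s\epsilon,\qquad\ev{\mathfrak Pf^*\theta}=F(R)-s\ev{\rho\ell}+s^2\epsilon.$$
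If $V$ extends over $Z$, then every $\theta$ has these properties for some relation.
\end{lem}

\begin{proof}
By the Mayer--Vietoris sequence, a class in $H^4(X_Z;\Z/n)$ is $f^*\theta$ for some $\theta$ restricting to $-su^2$ on $\CP^\infty$ if and only if it restricts to $-su^2$ on $W_Z$. Given $R$, extend $\rho u\in H^4(W_Z,E)$ by zero and put
$$\vartheta=\rho u+sk-s\omega\in H^4(X_Z).$$
On $W_Z$ this is $nyu-su^2$, so its reduction is such a class $f^*\theta$. The product of $\omega$ with a class of positive degree from $Z$ or $(Z,M)$ is zero, and so is any class of degree eight from $Z$ or $(Z,M)$. Therefore
$$\ev{\lambda\vartheta}=\ev{\rho\ell}-s\epsilon,\qquad\ev{\vartheta^2}=\ev{\rho(\bar\rho c+2sk)}+s^2\epsilon.$$
Since $\bar\rho c+2sk=nyc+sq-s\ell$, the formulas follow.

Now suppose that $V$ extends over $Z$, and let $\theta$ be given. Choose $s$ so that $\theta$ restricts to $-su^2$, and work modulo $n$. The class $f^*\theta-sk$ restricts to $-scu$ on $W_Z$. On $E$ it also comes from $N$. As $1,u$ is a basis of $H^*(E)$ over $H^*(M)$, the class vanishes on $N$. So it is the extension by zero of $\sigma+\tau u$, with $\sigma\in H^4(Z,M;\Z/n)$ and $\tau\in H^2(Z,M;\Z/n)$. Restricting to $W_Z$ shows that $\sigma$ and $\tau$ map to $0$ and $-sc$ in $H^*(Z;\Z/n)$. In particular $\sigma$ contributes nothing to $H^4(X_Z;\Z/n)$.

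The map $H^3(Z,M)\to H^3(Z)$ is injective, because $Z$ is a coboundary, and it kills $\beta\tau$. Hence $\tau$ lifts to an integral class $\rho$. Then $\bar\rho+sc=ny$ for some $y$, and $f^*\theta$ is the reduction of the class $\vartheta$ belonging to this relation.
\end{proof}

Let $Y$ be a closed spin $8$-manifold with a class $u\in H^2(Y)$. Comparing the index of the Dirac operator with the index twisted by the line bundle of $u$ shows that $\ev{u^4-\lambda u^2}\in24\Z$. So we can define integers $a$ and $b$ by
$$\ev{u^4-\lambda u^2}=24a,\qquad\ev{\lambda u^2}=b-\epsilon.$$
For the filling $X_Z\sqcup Y$, and for $\theta$ as in Lemma \ref{L:model}, the equations \eqref{null} become
\begin{equation}\label{two}
\chi(R)\equiv0\pmod n,\qquad F(R)+24as^2\equiv s\chi(R)\pmod{\hat n},
\end{equation}
where $\chi(R)=\ev{\rho\ell}-sb$. If $\ell\in H^4(Z)\cong H_2(Z,M)$ is the image of a class $\zeta\in H_2(Z)$, then
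\begin{equation}\label{chi}
\chi(R)=n\,y(\zeta)-s\bigl(c(\zeta)+b\bigr).
\end{equation}

We can now prove the two implications of Theorem \ref{T:numbers}.

Suppose that some bundle has a null filling. By Section \ref{S:surgery} we may take the filling to be $S^8=N\cup_EC$, for a suitable $V$. The spin structure on $N$ gives a \spinc\ structure on $M$ with determinant $\det V$. Extend it over a coboundary $Z$ to which $c_2(V)$ extends as a class $k$. The homotopy fiber of
\begin{equation}\label{chern}
(c_1,c_2):BU(2)\to\CP^\infty\times K(\Z,4)
\end{equation}
is $4$-connected, and $(Z^\circ,M)$ has no cohomology above degree five. So $V$ extends over $Z^\circ$ with determinant $L$ and second Chern class $k$, and we can form $X_Z$. The spin structures of $X_Z$ and $S^8$ agree on $N$. Thus $Y=C\cup_E(-W_Z)$ is a closed spin manifold with a class $u$, and $S^8$ is bordant over $P$ to $X_Z\sqcup Y$. Hence \eqref{two} holds for every relation.

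Since $\ell|_M=\lambda(N)=0$, the class $\ell$ comes from some $\zeta\in H_2(Z)$. Put $g=c(\zeta)+b$. By \eqref{two} and \eqref{chi}, $n$ divides $sg$ for every relation. Let $c(H_2(M))=d\Z$ with $d\geq0$. We claim that $g\in d\Z$. If $d=0$, then $tc|_M=0$ for some $t\geq1$. There are then relations with $s=t$, $y=0$ and $n$ arbitrary, so $g=0$. If $d>0$, then $c|_M$ differs from a multiple of $d$ by a torsion class. There is then a relation with $n=td$ and $s=t$ for some $t\geq1$, so $d\mid g$.

By the claim we can change $\zeta$ by a class from $H_2(M)$ so that $g=0$. Then $\chi(R)=n\,y(\zeta)$. By \eqref{even} the class $\ell$ is even, so the reduction of $\zeta$ comes from $H_2(M;\Z/2)$. Hence $y(\zeta)\equiv\mu(y|_M)\pmod2$ for some homomorphism $\mu$, and \eqref{two} gives \eqref{main}.

Conversely, suppose that \eqref{main} holds. By Lemma \ref{L:independent} we may assume that $Z$ is simply connected. We may also assume that $\mu(c|_M)=0$. If $M$ is spin this is automatic. If not, then $s$ is even in every relation with $n$ even, and $\mu$ can be replaced by zero.

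Represent $\mu$ by a class in $H_2(M;\Z/2)$. Its image in $H_2(Z;\Z/2)$ lifts to a class $\zeta\in H_2(Z)$. Then $c(\zeta)$ is even, and so is the image $\ell\in H^4(Z)$ of $\zeta$. By \eqref{even} we can write $\ell=q+c^2-2k$. As $Z$ has the homotopy type of a $5$-complex, $(c,k)$ lifts through \eqref{chern} to a bundle $V$ on all of $Z$. Form $X_Z$, for which $\epsilon=0$.

The pair $(\ev{u^4},\ev{\lambda u^2})$ is $(24,0)$ for $(S^2)^4$, with $u$ the sum of the four generators. It is $(2,2)$ for a smooth quadric in $\CP^5$, with $u$ the hyperplane class. Taking copies of these with either orientation, we obtain a manifold $Y$ with the given $a$ and with $b=-c(\zeta)$. Now $\chi(R)=n\,y(\zeta)$, so \eqref{two} follows from \eqref{main}. By the last statement of Lemma \ref{L:model}, the filling $X_Z\sqcup Y$ is null. Together with Lemma \ref{L:independent}, this proves Theorem \ref{T:numbers}, and hence Theorem \ref{T:main}.

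\section{Betti numbers and lens spaces}\label{S:cases}

We first identify the congruences with $s=0$.

\begin{lem}\label{L:cubic}
For any \spinc\ structure on $Z$, the relations with $s=0$ all satisfy \eqref{main} if and only if \eqref{cubic} holds.
\end{lem}

\begin{proof}
When $s=0$, the congruence says that $\ev{\rho yc}$ is even if $n$ is even. Represent $y$ by a cocycle $\upsilon$ and $\rho$ by a cocycle $n\upsilon-\delta\alpha$ that vanishes on $M$. Then $\alpha|_M$ defines a class $x\in H^1(M;\Z/n)$ with $\beta x=y|_M$, and $\rho$ reduces to $-\delta x$. Every $x$ arises in this way, since $\beta x$ extends over $Z$. For even $n$ the class $\bar\rho$ is even, and Wu's formula gives
$$\ev{\rho yc}\equiv\ev{\Sq^2(\rho y)}\equiv\ev{\rho y^2}\equiv\ev{x(\beta x)^2}\pmod2.\qedhere$$
\end{proof}

A spin manifold $M$ has a spin coboundary, because $\Omega_5^{\mathrm{spin}}((\CP^\infty)^r)=0$. Indeed, the only nonzero term of total degree five in the Atiyah--Hirzebruch spectral sequence is $H_4(-;\Z/2)$. The differentials $d_2$ entering and leaving it are dual to $\Sq^2$ \cite{Te}, and the sequence $H^2\to H^4\to H^6$ given by $\Sq^2$ is exact for $(\CP^\infty)^r$.

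\begin{proof}[Proof of Corollary \ref{C:positive}]
To produce embeddings we take $a=0$ and $\mu=0$. Replacing $(s,y)$ by $(s+n,y+c)$ changes $F(R)$ by $n\ev{\rho(q+c^2)}$, a multiple of $2n$. So it is enough to check relations with $0\leq s<n$. Note also that if $c$ takes the value $d$ on a class in $H_2(M)$, then $n\mid ds$ in every relation.

In (b), necessity follows from Lemma \ref{L:cubic}. For sufficiency, observe that $c|_M$ is not even modulo torsion. We can therefore choose the structure so that $c$ takes the value $1$ on $H_2(M)$. Only relations with $s=0$ remain, and Lemma \ref{L:cubic} applies.

For (a), suppose first that $M$ is spin. Take $Z$ spin and $c=2h$, where $h$ takes the value $1$ on $H_2(M)$. Then $s=0$ or $n=2s$. The term $n\ev{\rho yc}$ is always divisible by $2n$, so we need only show that $4\mid\ev{\rho q}$ when $n=2s$. Apply \eqref{index} to the double of $Z$, before and after changing the structure by the extension of $\rho$ by zero. Subtracting gives
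$$\ev{\rho q}\equiv\ev{\rho(2\bar\rho^2+3\bar\rho c+c^2)}\pmod{12}.$$
Both $c$ and $\bar\rho=2s(y-h)$ are even, so the right side is divisible by $4$. Suppose next that $M$ is not spin and $H_1(M)$ has no $2$-torsion. Then all torsion classes in $H^2(M)$ are even, so (b) applies and \eqref{cubic} holds.

In (c), $s$ is even whenever $n$ is. If also $n\mid4s$, then $24as^2$ and $ns$ are divisible by $2n$, which proves necessity. Now change the structure by $2\eta$. The relations with $n\mid4s$ correspond under $y\mapsto y+(4s/n)\eta$, and $F$ changes by
$$8s\ev{\rho\eta^2}+4n\ev{\rho y\eta}\equiv0\pmod{2n}.$$
This proves the last assertion of (c). Such a change adds $4\eta$ to $c$, so we can arrange that $c(H_2(M))$ is $\Z$, $2\Z$ or $4\Z$. Then every relation has $n\mid4s$. Those with $n$ odd have $n\mid s$ and satisfy \eqref{main} trivially, and those with $n$ even satisfy it by hypothesis.
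\end{proof}

\begin{proof}[Proof of Corollary \ref{C:zero}]
Suppose that \eqref{main} holds, and let $t$ be the order of $c|_M$. If $\bar\rho=-tc$, then $(n,t,0,\rho)$ is a relation for every $n$. It follows that $\ev{\rho q}=-24at$. We may add to $\rho$ any class $\delta x$ with $x\in H^1(M)$, so $\ev{x\,q|_M}=0$ for all such $x$. Thus $q|_M$ and $p_1(M)$ are torsion, and $\ev{cq}=24a$. Whenever these conclusions hold, every relation has
$$F(R)+24as^2=n\bigl(s\ev{yq}+\ev{\rho yc}\bigr).$$
Dividing \eqref{main} by $n$ gives both directions of the corollary.
\end{proof}

The hypothesis $b_2>0$ in Corollary \ref{C:positive}(a) is needed even for spin manifolds with fundamental group $\Z$. To see this, start with $K3\times S^1$ and do surgery on $2$-spheres until $b_2=0$. The product of $p_1$ with the generator of $H^1$ is unchanged and nonzero, so the resulting manifold does not embed in $\R^8$.

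\begin{proof}[Proof of Corollary \ref{C:lens}]
Let $M$ be the lens space. If $m$ is even, a generator of $H^1(M;\Z/m)$ violates \eqref{cubic}. Suppose that $m$ is odd, and take a spin coboundary $Z$. Let $y\in H^2(Z)$ restrict to the Chern class of the line bundle of weight one. Then $y$ and $y^2$ restrict to generators of $H^2(M)\cong\Z/m$ and $H^4(M)\cong\Z/m$, and $p_1(M)=Ay^2|_M$ with $A=a_1^2+a_2^2+a_3^2$.

Suppose that $M$ embeds, and take a structure as in Corollary \ref{C:zero}. We have $c|_M=ny|_M$ for some $n\geq1$. This gives a relation with $s=1$, so $\ev{yq}$ is an integer. Modulo $\Z$ and up to sign, $\ev{yq}$ is the value of the linking pairing on $y|_M$ and $q|_M$. That pairing is perfect, so $q|_M=0$. Hence $p_1(M)=c^2|_M$, and $A\equiv n^2\pmod m$.

Conversely, let $A\equiv j^2\pmod m$. If $3\mid m$, then $3\mid A$ because the $a_i$ are units, and so $3\mid j$. In every case we can therefore change $j$ by a multiple of $m$ so that $24\mid j$. Choose a structure with $c=jy$. Then $2q|_M=0$, so $q|_M=0$ and $\ev{cq}=j\ev{yq}\in24\Z$. By \eqref{even} we have $q=2k$ for some $k$, and $k|_M=0$ since $m$ is odd. Thus $\ev{y'q}$ is an even integer for every $y'\in H^2(Z)$. The numbers $\ev{\rho y'c}$ are even too, and Corollary \ref{C:zero} applies with $\mu=0$.
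\end{proof}

\end{document}
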